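\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\hole}{\Box}
\newcommand{\height}{\mathsf{height}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\init}{\mathsf{Init}}
\newcommand{\pre}{\lambda_{\mathsf{pre}}}
\newcommand{\self}{\lambda_{\mathsf{self}}}
\newcommand{\post}{\lambda_{\mathsf{post}}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}

\title{MSO Queries on Trees:\\ Maintaining Forest Algebra Formulas without Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

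\begin{document}
\maketitle

\begin{abstract}
Kleest-Mei{\ss}ner, Marasus, and Niewerth proved that an unranked tree with $n$
nodes has a forest algebra formula that can be built in time $\cO(n)$ and kept
at height at most $10\log n+1$ in time $\cO(\log n)$ per local update. We give a
short, self-contained proof of this theorem, including the constant and the
worst-case time bound. As in a B-tree, we divide the formula into blocks of
bounded size and split the blocks that overflow. After a deletion, we move at
most one node to a lower block. A single potential function bounds both the
height and the preprocessing time. With larger blocks, the same proof gives
height $(3+\varepsilon)\log n+\cO(1)$. We also derive the original bounds for
evaluating and enumerating MSO queries under updates.
\end{abstract}

\section{Introduction}

A query can have far more answers than a user wants to see, and the data can
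change while the answers are being read. One therefore looks for an index that is
quick to build, lists the answers with a small delay, and can be repaired after a
change. For queries in monadic second-order logic (MSO) over strings, a balanced
binary tree over the positions is such an index. Each of its nodes records how an
automaton for the query behaves on one factor of the string.

Over trees, the role of the balanced binary tree is played by a formula of the
free \emph{forest algebra}~\cite{BW08}, which assembles the input from single
nodes by concatenation and context application. The main theorem of
Kleest-Mei{\ss}ner, Marasus, and Niewerth~\cite[Theorem~3.1]{KMN25}, whose
article is the full version of~\cite{Nie18}, states that such a formula can be
computed in linear time and kept at height at most $10\log n+1$ in logarithmic
time per update. Their algorithms for MSO queries rest on this theorem, and so
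does the constant-delay algorithm of Amarilli et al.~\cite{ABMN19}. The purpose of
this article is to give it a simple proof.

\subsection*{Previous Results on Dynamic Trees}

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
Update time & Remarks & Reference\\ \toprule
$\cO(\log^2 n)$ & MSO queries; heavy paths & \cite{BPV04,LM14}\\
$\cO(\log n)$ & MSO queries; relabelings only & \cite{ABM18}\\
$\cO(\log n/\log\log n)$ & Boolean MSO queries; relabelings only & \cite{ABJP25}\\
$\cO(\log n)$ & top trees; reduction to topology trees & \cite{AHLT05}\\
$\cO(\log n)$ amortized & top trees; splaying & \cite{HRR23}\\
$\cO(\log^2 n)$ amortized & forest decomposition; weight-balanced B-tree & \cite{HKNS26}\\
$\cO(\log n)$ & forest algebra formulas; rotations & \cite{KMN25}\\
$\cO(\log n)$ & forest algebra formulas; bounded blocks & this article\\
\bottomrule
\end{tabular}
\caption{Data structures that decompose a changing tree.}\label{tab:related}
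\end{table}

Table~\ref{tab:related} lists the closest results. The solutions for MSO queries
in its first three rows lose a logarithmic factor or keep the shape of the tree
fixed. Top trees~\cite{AHLT05} are a similar kind of decomposition and support the
stronger operations link and cut. Their worst-case bounds are obtained
in~\cite{AHLT05} from Frederickson's topology trees~\cite{Fre85}, so a reduction to
top trees would only move the balancing argument elsewhere. The direct
implementation of Holm, Rotenberg, and Ryhl~\cite{HRR23} has amortized bounds and
does not control the height. Hu et al.~\cite{HKNS26} handle more general node
insertions and deletions in amortized time $\cO(\log^2 n)$.

\subsection*{Rotations vs.\ Blocks}

The proof in~\cite{KMN25} is modeled on AVL trees. Since the operations of a forest
algebra do not associate freely, it needs six rotations, two double rotations,
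and a case analysis showing that one of them applies on every long unbalanced
path. A rotation can unbalance a lower node, which calls for a recursive repair.
Deletions require a further invariant and a budget for these repairs, and the
preprocessing has its own algorithm and analysis.

Our proof is modeled on B-trees. To restructure a formula we use only a static
fact: every formula has an equivalent one of logarithmic height. We apply this
fact to pieces of bounded size, and the rest of the argument counts nodes in a
binary tree. In particular, we do not try to repair the place where a deletion
occurred. The height follows from one global inequality, which a deletion
violates by at most a constant. One cheap step, possibly in a distant part of the
formula, restores it.

\subsection*{Further Related Work}

Our ingredients have well-known origins. Splitting full nodes bottom-up is the
B-tree rule of Bayer and McCreight~\cite{BM72}, and we describe it in the language
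of ranks, promotions, and demotions~\cite{HST15}. Sen and Tarjan~\cite{ST14} use
exponential potentials to analyze B-trees that are not rebalanced after
deletions. They bound the height in terms of the number of insertions and use
periodic rebuilding to relate it to the current size. Paying for each deletion by
a constant amount of tidying is an idea that appears in the union-find structure
of Alstrup et al.~\cite{ATGRZ14}. Our static lemma is a separator argument in the
style of Brent~\cite{Bre74}; see~\cite{GJL21,DGHKS25} for related results on forests
and contexts. Viewing a cluster as a single node of a smaller forest is standard
as well, see, e.g.,~\cite{Fre85,ABJP25}. From~\cite{KMN25} we take the elementary
edits of Lemma~\ref{lem:edit} and the idea of preprocessing by repeated insertion.

\subsection*{Contributions}

Our contribution is the proof in Section~\ref{sec:maintaining}, which relies on no
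outside result. It also lowers the factor $10$ in the height to $3+\varepsilon$, up
to an additive constant (Remark~\ref{rem:constant}). Its price is a large constant
factor in the running time. Sections~\ref{sec:automata} and~\ref{sec:enum} derive
the results on MSO queries~\cite[Theorems~5.1 and~6.1]{KMN25}. They follow the
approach of~\cite{LM14,KMN25} and are included for completeness.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and running times refer to a unit-cost RAM.

\subsection*{Trees, Forests, Contexts}

A \emph{forest} is a nonempty sequence of rooted, ordered, labeled trees. Its roots
count as siblings. A \emph{context} is a forest in which one leaf has received the
\emph{hole} $\hole$ as its only child. The hole is not counted as a node, and $|D|$
is the number of nodes of a forest or context $D$.

The \emph{concatenation} $D_1\oplus D_2$ lists the trees of $D_1$ followed by those
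of $D_2$. It is defined if at most one operand is a context. The \emph{context
application} $C\odot D$ puts the trees of $D$ in the place of the hole of the
context $C$.

\subsection*{Formulas}

A \emph{formula} $\Psi$ is a well-formed expression over $\oplus$ and $\odot$, viewed
as a binary tree. Each leaf is an atom $a$, which stands for one node with label
$a$, or an atom $a_\hole$, which stands for such a node with the hole below it.
These are the formulas of the free forest algebra that are used in~\cite{KMN25}. The
formula \emph{represents} its value, and we identify its leaves with the nodes of
that value.

We write $\Psi_u$ for the subformula at a node $u$. The \emph{type} of $u$, which we
store at $u$, says whether $\Psi_u$ represents a forest or a context. We let
$\height(\Psi)$ be the largest number of nodes on a root-to-leaf path. The
\emph{depth} of $\Psi$ is $\height(\Psi)-1$.

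\begin{obs}\label{obs:subst}
Let a formula $\Theta$ represent $D$. Replace each leaf $x$ of $\Theta$ by a formula
of the same type that represents $E_x$. The value of the result arises from $D$ by
putting $E_x$ in the place of each node $x$, where everything below $x$ goes into the
hole of $E_x$. In particular, it depends on $\Theta$ only through $D$.
\end{obs}

This follows by induction on $\Theta$, because the described replacement commutes
with $\oplus$ and $\odot$.

\subsection*{Updates of Forests and Formulas}

We allow the same updates as~\cite{KMN25}. Each is given a pointer to a node $v$.
\begin{itemize}
\item $\mathsf{relab}(v,a)$ gives $v$ the label $a$.
\item $\mathsf{insert_L}(v,a)$ and $\mathsf{insert_R}(v,a)$ add an $a$-leaf directly to
  the left or right of $v$.
\item $\mathsf{subdiv}(v,a)$ adds an $a$-node that becomes the only child of $v$ and
  adopts the former children of $v$.
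\item $\mathsf{delete}(v)$ removes $v$, which must be a leaf or have no siblings. Its
  children take its place.
\end{itemize}
The updates of the second and third kind are \emph{insertions}. The input may have
several roots, but it never becomes empty. If height is of no concern, updates are
easy to carry out.

\begin{lem}\label{lem:edit}
Let $\Psi$ represent a forest $T$. Each update of $T$ is realized by an \emph{edit} of
$\Psi$ as follows.
\begin{enumerate}
\item[(a)] A relabeling changes one leaf.
\item[(b)] An insertion replaces one leaf by an inner node with two leaves.
\item[(c)] A deletion removes a leaf and replaces its parent by the other child. It may
  also change the types on one downward path that starts at this child.
\end{enumerate}
The edits (a) and (b) take constant time, and (c) takes time $\cO(\height(\Psi))$.
\end{lem}

\begin{proof}
By Observation~\ref{obs:subst}, it suffices to perform the update in a subformula
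that contains $v$, keeping the type of this subformula. Part (a) is clear. For (b),
we replace $v$ by $a\oplus v$ or $v\oplus a$ to add a sibling. To subdivide a node with
label $b$, we replace $b$ by $b_\hole\odot a$, or $b_\hole$ by $b_\hole\odot a_\hole$.

For (c), let $u$ be the parent of $v$ in $\Psi$ and let $\Theta$ be its other operand. If
$v$ has children in $T$, then it has no siblings, so $\Psi_u$ is $v\odot\Theta$ or
$\Theta\odot v$. Replacing $\Psi_u$ by $\Theta$ then deletes $v$ and keeps the type. The
same holds if $v$ is a leaf of $T$ and $u$ is a concatenation. In the remaining case,
$v$ is a leaf of $T$ and $\Psi_u=\Theta\odot v$. Here we also have to remove the hole
from $\Theta$. We walk down to the atom that carries it, taking the context operand at
each $\oplus$ and the right operand at each $\odot$. All nodes on this path, including
the atom, receive the type forest.
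\end{proof}

\section{Maintaining Forest Algebra Formulas under Updates}\label{sec:maintaining}

We prove the theorem of~\cite{KMN25} in the following form.

\begin{thm}\label{thm:main}
A formula $\Psi$ that represents a given tree $T$ can be computed in time $\cO(|T|)$
and maintained under any sequence of updates, such that
\begin{itemize}
\item $\height(\Psi)\le 10\log|T|$ holds initially and after every update, unless
  $|T|=1$, in which case $\Psi$ is a single leaf;
\item every update takes time $\cO(\log|T|)$ in the worst case; and
\item every update reports $\cO(\log|T|)$ nodes of $\Psi$ such that the subformulas at all
  other nodes are unchanged.
\end{itemize}
\end{thm}

Throughout, $n=|T|$ is the current size, so $\Psi$ has $n$ leaves and $n-1$ inner nodes.

\subsection{High Level Description of the Proof}

Every inner node of $\Psi$ stores a nonnegative integer, its \emph{rank}. Ranks never
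decrease on the way to the root. A \emph{block} is a maximal connected set of inner
nodes of equal rank. A block $K$ is \emph{shallow} if no downward path contains more than
$3\lfloor\log|K|\rfloor+5$ nodes of $K$. We fix the constants
\[
  t=2^{14},\qquad p=50,\qquad B=160 .
\]
They are chosen so that $2pB\le t$, and so that a shallow block with fewer than $4t$
nodes has at most $p$ nodes on each downward path. The \emph{potential} of $\Psi$ is
\[
  \Phi\;=\;\sum_{\text{blocks }K}B^{\rank(K)}\,\Big(|K|+\max\big(0,\,|K|-2t\big)\Big).
\]
Thus a node of rank $r$ costs $B^r$, and it costs twice as much if it is not among the
first $2t$ nodes of its block. The algorithms never compute $\Phi$.

\medskip\noindent\textbf{Invariant.}
\begin{enumerate}
\item[(I1)] Every block is shallow and has at most $3t$ nodes.
\item[(I2)] $\Phi\le 3n$.
\end{enumerate}

\begin{lem}\label{lem:height}
If the invariant holds and $n\ge2$, then $\height(\Psi)\le10\log n$.
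\end{lem}

\begin{proof}
Let $K$ be the block of the root and let $r$ be its rank. A root-to-leaf path meets at
most one block of each rank and ends in a leaf. Hence (I1) and (I2) give
\begin{equation}\label{eq:height}
  \height(\Psi)\le pr+3\log|K|+6
  \qquad\text{and}\qquad
  B^r|K|\le 3n .
\end{equation}
If $r=0$, the height is at most $3\log n+6\le10\log n$. If $r\ge1$, we use $\log B>7.3$
and $\log3<1.6$ to get
$10\log n\ge 73r+10\log|K|-16\ge 50r+3\log|K|+6$.
\end{proof}

An insertion can only violate (I1), by making a block too large. We then \emph{promote}
a few nodes of this block to the next rank, which splits it and lowers $\Phi$. A deletion
can only violate (I2), and by at most $3$. We then \emph{demote} a single node.

\subsection{Rebuilding, Promotions, and Demotions}

We begin with the static fact that keeps blocks shallow. It is the only place in this
section where forests and contexts play a role.

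\begin{lem}\label{lem:static}
A forest with at most $2^j$ nodes has a formula of depth at most $3j$. A context with at
most $2^j$ nodes has a formula of depth at most $3j+2$.
\end{lem}

\begin{proof}
We use induction on $j$. For $j=0$ an atom suffices. Let $j\ge1$, $m=2^{j-1}$, and
$|D|\le2m$. Call a node \emph{heavy} if its subtree has more than $m$ nodes. If $D$ is a
forest, let $v$ be a lowest heavy node. If $D$ is a context, let $v$ be the lowest heavy
ancestor of the hole. Write $D=C\odot D'$, where $D'$ consists of everything strictly
below $v$. Then $|D'|\ge m$, and thus $|C|\le m$. If there is no such $v$, we let $D'=D$
and omit $C$. Singling out one tree $M$ of $D'$, we obtain
\[
  D\;=\;C\odot(L\oplus M\oplus R),
\]
where $L$ and $R$ are omitted if they are empty.

If $D$ is a forest, let $M$ contain the middle node of $D'$ in preorder. Then
$|L|,|R|\le m$, and $|M|\le m$ by the choice of $v$. By induction, $C$ has a formula of
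depth at most $3j-1$, and $L$, $M$, $R$ have formulas of depth at most $3j-3$. The total
depth is at most $3j$.

If $D$ is a context, let $M$ contain the hole. Since $|D'|\ge1$ and the hole has no
siblings, $M$ is not the bare hole. So $M$ is a context, and $|M|\le m$ by the choice of
$v$. The smaller of $L$ and $R$ has at most $m$ nodes as well. By induction, these two
parts and $C$ have formulas of depth at most $3j-1$, and they occur at most three levels
below the root. We bracket the concatenation so that the larger of $L$ and $R$ occurs at
most two levels below the root. By the forest case just shown, it has a formula of depth
at most $3j$. The total depth is at most $3j+2$.
\end{proof}

To \emph{rebuild} a block $K$, we replace the $|K|+1$ subformulas that hang from it by
atoms of the same types with distinct labels. We apply Lemma~\ref{lem:static} with
$j=\lfloor\log|K|\rfloor+1$ to the value of this small formula, and we put the subformulas
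back. The new formula again has $|K|$ inner nodes, for which we reuse the nodes of $K$. By
Observation~\ref{obs:subst}, $\Psi$ still represents $T$. The block $K$ is now shallow,
while the other blocks, the ranks, and $\Phi$ are unchanged.

\medskip\noindent\textbf{Convention.}
Whenever a block is created, gains nodes, or loses nodes, we rebuild it at once.
\medskip

Hence all blocks are always shallow. No block will ever reach $4t$ nodes. Exploring or
rebuilding a block therefore takes constant time, and so do the next two operations.

Call a block $K$ \emph{overfull} if $3t<|K|<4t$. Let $P$ be the set of all $v\in K$ such
that $\Psi_v$ contains more than $2t$ nodes of $K$. The \emph{promotion} of $K$ raises the
rank of every node of $P$ by one. As $P$ is closed under ancestors within $K$, the ranks
remain monotone.

\begin{lem}\label{lem:promote}
The promotion of an overfull block $K$ of rank $r$ moves at most $p$ nodes to the block
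directly above $K$ or to a new block. It splits the rest of $K$ into blocks with at most $2t$
nodes, and it decreases $\Phi$ by at least $1$.
\end{lem}

\begin{proof}
Two incomparable nodes of $P$ would force $|K|>4t$. So $P$ is a downward path from the top
of $K$, and $|P|\le p$. It joins the block above $K$ if there is one of rank $r+1$, and it
forms a new block otherwise. This adds at most $2pB^{r+1}\le tB^r$ to $\Phi$. By the
definition of $P$, each component of $K\setminus P$ has at most $2t$ nodes. So the surcharge
$(|K|-2t)B^r>tB^r$ of $K$ disappears from $\Phi$. The integer $\Phi$ thus decreases.
\end{proof}

Call an inner node a \emph{bottom node} if none of its children is in its block. A bottom
node $v$ of rank $r\ge1$ is \emph{loose} if the blocks of rank $r-1$ that contain a child of
$v$ have fewer than $2t$ nodes in total. There are at most two such blocks, and there may be
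none. The \emph{demotion} of a loose node lowers its rank by one. Again, the ranks remain
monotone.

\begin{lem}\label{lem:demote}
The demotion of a loose node preserves (I1) and decreases $\Phi$ by at least $3$.
\end{lem}

\begin{proof}
Let the node have rank $r$. Its old block loses a bottom node, so it stays connected or
vanishes. This saves at least $B^r$. The node and the blocks of rank $r-1$ at its children
merge into one block with at most $2t$ nodes. This costs exactly $B^{r-1}$. Finally,
$B^r-B^{r-1}\ge3$.
\end{proof}

The next lemma shows that a loose node exists whenever we need one.

\begin{lem}\label{lem:noloose}
If (I1) holds and no node is loose, then (I2) holds.
\end{lem}

\begin{proof}
Let $n_r$ be the number of nodes of rank $r$, and let $r\ge1$. Every bottom node of rank $r$
has at least $2t$ nodes of rank $r-1$ in the blocks that hang from it, and a block hangs from
only one node. So there are at most $n_{r-1}/(2t)$ bottom nodes of rank $r$. Each block is
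covered by the paths from its top to its bottom nodes, and these have at most $p$ nodes each.
Hence
\[
  n_r\;\le\;\frac{p}{2t}\,n_{r-1}\;\le\;\frac{n_{r-1}}{4B}.
\]
With $n_0\le n$ we get $\Phi\le2\sum_r B^rn_r\le2n\sum_r4^{-r}<3n$.
\end{proof}

\subsection{Insertions and Deletions}

\begin{algorithm}[t]
\caption{Insertions and deletions; changed blocks are rebuilt at once}\label{alg:update}
\begin{algorithmic}[1]
\Procedure{Insert}{}
  \State apply the edit of Lemma~\ref{lem:edit}(b) and give the new inner node rank $0$
  \While{some block is overfull} promote it \EndWhile
\EndProcedure
\Procedure{Delete}{}
  \State apply the edit of Lemma~\ref{lem:edit}(c)
  \If{some node is loose} demote one such node \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

A relabeling needs only the edit of Lemma~\ref{lem:edit}(a). The other updates are handled
by Algorithm~\ref{alg:update}.

\begin{lem}\label{lem:insert}
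\textsc{Insert} preserves the invariant. It only promotes blocks that meet the path from the
root to the new leaf. If it performs $m$ promotions, then $\Phi$ grows by at most $2-m$.
\end{lem}

\begin{proof}
The new inner node joins a block of rank $0$ or forms a new one, which adds at most $2$ to
$\Phi$. Only this block can be overfull. By Lemma~\ref{lem:promote}, the only block that can be
overfull after a promotion is the one directly above, and it has at most $3t+p<4t$ nodes. So the
loop moves up the path and ends with (I1). Each promotion lowers $\Phi$ by at least $1$. As $3n$
grows by $3$, (I2) is preserved.
\end{proof}

\begin{lem}\label{lem:delete}
\textsc{Delete} preserves the invariant.
\end{lem}

\begin{proof}
Let $u$ be the inner node that the edit removes. One child of $u$ is the deleted leaf and the
other takes the place of $u$, so the block of $u$ stays connected or vanishes. No blocks merge: if
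the parent and a child of $u$ have the same rank, then $u$ has this rank too. Hence (I1) holds
after the edit, and $\Phi$ has not grown. In terms of the new size $n$, we have $\Phi\le3n+3$. If
there is a loose node, then Lemma~\ref{lem:demote} restores (I2). Otherwise (I2) holds by
Lemma~\ref{lem:noloose}.
\end{proof}

\begin{lem}\label{lem:time}
Every update can be performed in time $\cO(\log n)$, reporting $\cO(\log n)$ nodes outside of
which all subformulas are unchanged.
\end{lem}

\begin{proof}
We \emph{mark} each node $u$ for which $\Psi_u$ contains a loose node. Looseness is tested in
constant time, so a mark can be computed in constant time from the marks of the children.
Following the marks from the root finds a loose node, if there is one, in time $\cO(\log n)$ by
Lemma~\ref{lem:height}.

An update consists of an edit with its promotions, possibly followed by one demotion. Each of
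these two stages works inside a set $U$ that consists of the blocks meeting one root-to-leaf path,
and of at most two blocks and two leaves on or directly below this path. The set $U$ is closed
under ancestors, also after rebuilding, and it has $\cO(\log n)$ nodes. The subformulas hanging
from $U$ are untouched, and so are their ranks. After each stage we recompute the marks on $U$
bottom-up and report $U$. All of this takes time $\cO(\log n)$.
\end{proof}

\subsection{Preprocessing in Linear Time}

\begin{lem}\label{lem:pre}
A formula for $T$ that satisfies the invariant can be computed in time $\cO(|T|)$.
\end{lem}

\begin{proof}
We start with the atom for the root, for which $\Phi=0$, and add the other nodes in preorder using
\textsc{Insert}. A first child is added by $\mathsf{subdiv}$ and any other child by
$\mathsf{insert_R}$. Insertions do not use the marks, so we compute these in one pass at the end.
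An insertion then takes constant time, plus constant time per promotion. Since $\Phi\ge0$,
Lemma~\ref{lem:insert} allows at most $2|T|$ promotions in total.
\end{proof}

\subsection*{Wrap-Up}

Lemma~\ref{lem:pre} establishes the invariant, and Lemmas~\ref{lem:insert} and~\ref{lem:delete}
preserve it. Lemma~\ref{lem:height} bounds the height, and Lemma~\ref{lem:time} gives the other
two claims. This proves Theorem~\ref{thm:main}.

\begin{rem}\label{rem:constant}
The specific values of the constants matter only for the factor $10$ in Lemma~\ref{lem:height}. The
rest of the proof works with $t=2^{j-2}$, $p=3j+2$, and $B=\lfloor t/(2p)\rfloor$ for every fixed
$j\ge10$, since then $B\ge4$. By~\eqref{eq:height}, the height is at most
$(p/\log B)\log(3n)+6$, and $p/\log B$ tends to $3$ as $j$ grows. So for every fixed
$\varepsilon>0$, the theorem also holds with height $(3+\varepsilon)\log n+\cO(1)$.
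\end{rem}

\section{Stepwise Automata and Signatures}\label{sec:automata}

As in~\cite{KMN25}, a query is given by an automaton. A \emph{stepwise tree automaton}
$N=(Q,\Sigma,\delta,\init,q_I,q_F)$ has transitions $\delta\subseteq Q^3$, a set
$\init(a)\subseteq Q$ for each label $a\in\Sigma$, and two distinguished states $q_I$ and $q_F$. A
\emph{run} $\lambda$ on a forest or context assigns a triple
$(\pre(v),\self(v),\post(v))\in\delta$ to each node $v$ and a pair of states
$(\pre(\hole),\post(\hole))$ to the hole, such that
\begin{itemize}
\item $\post(v)=\pre(w)$ if $w$ is the next sibling of $v$;
\item $\pre(w)\in\init(\lab(v))$ and $\post(w')=\self(v)$ if $v$ has first child $w$ and last child
  $w'$, which may be the hole; and
\item $\self(v)\in\init(\lab(v))$ if $v$ has no child.
\end{itemize}
The \emph{outer pair} of $\lambda$ consists of $\pre$ of the first root and $\post$ of the last root.
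The \emph{signature} of $\lambda$ is its outer pair, together with the pair of the hole if there is
one. A run on a tree is \emph{accepting} if its signature is $(q_I,q_F)$.

A \emph{$k$-ary selecting automaton} is a pair $(N,S)$ with $S\subseteq Q^k$. Its \emph{answers} on $T$
are the tuples $(v_1,\dots,v_k)$ such that $(\self(v_1),\dots,\self(v_k))\in S$ for some accepting run
$\lambda$.

\begin{obs}\label{obs:glue}
For each operation $\circ\in\{\oplus,\odot\}$ and each choice of operand types, there is a set $J$ of at
most $|Q|^6$ triples of signatures with the following property. The runs on $D_1\circ D_2$ with
signature $x$ are exactly the combinations of runs on $D_1$ and $D_2$ whose signatures $x_1,x_2$ satisfy
$(x_1,x_2,x)\in J$.
\end{obs}

Indeed, for $\oplus$ the outer pair in $x_1$ has to end where the one in $x_2$ begins. For $\odot$ the
pair of the hole in $x_1$ has to equal the outer pair in $x_2$. In both cases at most six states can be
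chosen freely, and they determine $x$.

\section{Evaluating and Enumerating MSO Queries}\label{sec:enum}

\begin{thm}\label{thm:enum}
Let $(N,S)$ be a $k$-ary selecting automaton and let $\tau=|Q|^6\cdot|S|\cdot2^k$. For a tree $T$ there is
an index of size $\cO(|Q|^4\cdot|S|\cdot2^k\cdot|T|)$ that is built in time $\cO(\tau|T|)$ and updated in
time $\cO(\tau\log|T|)$. For $k\ge1$, it lists the answers without repetition and with delay
$\cO(k\tau\log|T|)$. For $k=0$ and $S=\{()\}$, it tells in constant time whether $N$ accepts $T$.
\end{thm}

For $s=(s_1,\dots,s_k)\in S$, let $Q_s=\{s_1,\dots,s_k\}$. A \emph{table} is a set of pairs $(x,Z)$ of a
signature $x$ and a set $Z\subseteq Q_s$, stored as an array of zeros and ones. The \emph{join} of two
tables $X$ and $Y$ along a set $J$ of triples of signatures is
\[
  \big\{(x,Z_1\cup Z_2)\;\big|\;(x_1,x_2,x)\in J,\ (x_1,Z_1)\in X,\ (x_2,Z_2)\in Y\big\}.
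\]
We compute it by the standard method for covering products~\cite{BHKK07}.

\begin{lem}\label{lem:join}
If $|J|\le|Q|^6$, then a join can be computed in time $\cO(|Q|^6\cdot2^k)$.
\end{lem}

\begin{proof}
Let $W(x,Z)$ count the choices of $x_1,x_2,Z_1,Z_2$ that put $(x,Z)$ into the join. For an array $f$, let
$\hat f(x,Z)=\sum_{Z'\subseteq Z}f(x,Z')$. Then
\[
  \hat W(x,Z)=\sum_{(x_1,x_2,x)\in J}\hat X(x_1,Z)\,\hat Y(x_2,Z),
\]
and all these sums can be evaluated within the stated time. To get $\hat f$ from $f$, make one pass for each
$q\in Q_s$ that adds the entry at $Z\setminus\{q\}$ to the entry at each $Z\ni q$. Subtracting instead inverts
the transformation. These are at most $|Q|$ passes over $\cO(|Q|^4\cdot2^k)$ entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
We maintain the formula $\Psi$ of Theorem~\ref{thm:main} and write $T_u$ for the value of $\Psi_u$. Let
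$s\in S$ and let $A=(v_1,\dots,v_j)$ be a tuple of $j\le k$ nodes. A run $\lambda$ on $T_u$ is
\emph{consistent} if $\self(v_i)=s_i$ for all $v_i$ in $T_u$. Its \emph{trace} is the set of states in $Q_s$
that occur as values of $\self$. Let $\In_s(u)$ be the table of all pairs of signature and trace of consistent
runs on $T_u$. At a leaf, this table is read off the automaton. By Observation~\ref{obs:glue}, at an inner
node it is the join of the tables of the children.

The index consists of $\Psi$ and these tables for the empty tuple $A$. After an update, we recompute the
tables of the reported nodes bottom-up. This gives the bounds on size, preprocessing, and updates. For $k=0$,
the table at the root tells whether an accepting run exists.

Now let $j<k$. We say that $v$ \emph{extends} $A$ if $(v_1,\dots,v_j,v)$ is a prefix of an answer.
Equivalently, for some $s\in S$ there is a consistent accepting run with trace $Q_s$ and $\self(v)=s_{j+1}$.
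To find such nodes we define tables $\Out_s(u)$ top-down. At the root, the only entry is
$((q_I,q_F),\emptyset)$. At any other node, $\Out_s$ is the join of $\Out_s$ of the parent with $\In_s$ of the
sibling, along the set $J$ of the parent with its coordinates permuted accordingly. By induction and
Observation~\ref{obs:glue}, we have $(x,Z)\in\Out_s(u)$ if and only if there are consistent runs on the parts
hanging off the path to $u$ that complete the signature $x$ at $u$ to an accepting run and whose traces have
union $Z$. Hence $T_u$ contains a node that extends $A$ if and only if, for some $s$, there are
\[
  (x,Z)\in\In_s(u)\quad\text{and}\quad(x,Z')\in\Out_s(u)
  \quad\text{with}\quad s_{j+1}\in Z\quad\text{and}\quad Z\cup Z'=Q_s .
\]
This \emph{test} costs one more join for each $s$.

We order the nodes of $T$ as the leaves of $\Psi$. To find the first extending node below a node that passes
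the test, we walk down and go left whenever the left child passes. To find the first extending node after a
leaf $w$, we test the subformulas that hang off to the right of the path to $w$ and search the lowest one that
passes. Both searches compute $\Out_s$ along the way and take time $\cO(\tau\log|T|)$. Appending a node to $A$
or removing its last node changes $\In_s$ only at one leaf and its ancestors, so it takes the same time.

We enumerate the answers by a depth-first search through their prefixes. Every nonempty prefix that we visit
leads to an answer. So there are $\cO(k)$ searches and changes of $A$ before the first output, between two
outputs, and after the last one. Tables for nonempty $A$ are written to a second slot at each node and stamped
with the number of the current enumeration. An update that interrupts the enumeration can therefore discard them
in constant time.
\end{proof}

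\section{Concluding Remarks and Further Directions}

The proof of Theorem~\ref{thm:main} uses two properties of forest algebra formulas. An update adds or removes at
most one leaf (Lemma~\ref{lem:edit}), and every connected piece of a formula can be rearranged to logarithmic depth
(Observation~\ref{obs:subst} and Lemma~\ref{lem:static}). It would be interesting to find other algebras with
natural updates that have both properties.

We chose the constants to keep the calculations short. A block may have tens of thousands of nodes, and we make no
claim that the algorithm is faster in practice than the one based on rotations. We leave open whether an equally
short proof reaches height $10\log n$ with small blocks.

\begin{thebibliography}{DGHKS25}\small

\bibitem[ABJP25]{ABJP25} A.~Amarilli, C.~Barloy, L.~Jachiet, and C.~Paperman.
Dynamic membership for regular tree languages. arXiv:2504.17536, 2025.

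\bibitem[ABM18]{ABM18} A.~Amarilli, P.~Bourhis, and S.~Mengel.
Enumeration on trees under relabelings. In \emph{ICDT}, 2018.

\bibitem[ABMN19]{ABMN19} A.~Amarilli, P.~Bourhis, S.~Mengel, and M.~Niewerth.
Enumeration on trees with tractable combined complexity and efficient updates. In \emph{PODS}, 2019.

\bibitem[AHLT05]{AHLT05} S.~Alstrup, J.~Holm, K.~de~Lichtenberg, and M.~Thorup.
Maintaining information in fully dynamic trees with top trees. \emph{ACM Trans. Algorithms}, 1(2), 2005.

\bibitem[ATGRZ14]{ATGRZ14} S.~Alstrup, M.~Thorup, I.~L. G{\o}rtz, T.~Rauhe, and U.~Zwick.
Union-find with constant time deletions. \emph{ACM Trans. Algorithms}, 11(1), 2014.

\bibitem[BHKK07]{BHKK07} A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Fourier meets M\"obius: fast subset convolution. In \emph{STOC}, 2007.

\bibitem[BM72]{BM72} R.~Bayer and E.~McCreight.
Organization and maintenance of large ordered indexes. \emph{Acta Informatica}, 1, 1972.

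\bibitem[BPV04]{BPV04} A.~Balmin, Y.~Papakonstantinou, and V.~Vianu.
Incremental validation of XML documents. \emph{ACM Trans. Database Syst.}, 29(4), 2004.

\bibitem[Bre74]{Bre74} R.~P. Brent.
The parallel evaluation of general arithmetic expressions. \emph{J. ACM}, 21(2), 1974.

\bibitem[BW08]{BW08} M.~Boja\'nczyk and I.~Walukiewicz.
Forest algebras. In \emph{Logic and Automata: History and Perspectives}. Amsterdam University Press, 2008.

\bibitem[DGHKS25]{DGHKS25} D.~Das, J.~Gilbert, M.~Hajiaghayi, T.~Kociumaka, and B.~Saha.
Dynamic Dyck and tree edit distance: decompositions and reductions to string edit distance. arXiv:2510.17799, 2025.

\bibitem[Fre85]{Fre85} G.~N. Frederickson.
Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM J. Comput.}, 14(4), 1985.

\bibitem[GJL21]{GJL21} M.~Ganardi, A.~Je\.z, and M.~Lohrey.
Balancing straight-line programs. \emph{J. ACM}, 68(4), 2021.

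\bibitem[HKNS26]{HKNS26} B.~Hu, T.~Kociumaka, J.~Nogler, and B.~Saha.
Tree edit distance: near-linear-time approximate, sublinear, and dynamic. arXiv:2610.22250, 2026.

\bibitem[HRR23]{HRR23} J.~Holm, E.~Rotenberg, and A.~Ryhl.
Splay top trees. In \emph{SOSA}, 2023. arXiv:2210.11918.

\bibitem[HST15]{HST15} B.~Haeupler, S.~Sen, and R.~E. Tarjan.
Rank-balanced trees. \emph{ACM Trans. Algorithms}, 11(4), 2015.

\bibitem[KMN25]{KMN25} S.~Kleest-Mei{\ss}ner, J.~Marasus, and M.~Niewerth.
MSO queries on trees: enumerating answers under updates using forest algebras.
\emph{Log. Methods Comput. Sci.}, 21(4:2), 2025. arXiv:2208.04180.

\bibitem[LM14]{LM14} K.~Losemann and W.~Martens.
MSO queries on trees: enumerating answers under updates. In \emph{CSL-LICS}, 2014.

\bibitem[Nie18]{Nie18} M.~Niewerth.
MSO queries on trees: enumerating answers under updates using forest algebras. In \emph{LICS}, 2018.

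\bibitem[ST14]{ST14} S.~Sen and R.~E. Tarjan.
Deletion without rebalancing in multiway search trees. \emph{ACM Trans. Database Syst.}, 39(1), 2014.

\end{thebibliography}

\end{document}
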